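\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Null}{Null}

\title[Unstable minimal spheres by equivariant minimisation]{Unstable minimal spheres in hyperk\"ahler 4-manifolds by equivariant minimisation}
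\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Foscolo and Trinca used a gluing construction to find unstable minimal 2-spheres with degree-1 Gauss lift in multi-Taub--NUT spaces and in the K3 manifold. We give a short variational proof of their theorem. Their symmetry group has no fixed point, so minimising the Dirichlet energy among all equivariant maps from $S^2$ produces a non-constant harmonic sphere. A length--area inequality and a compactness argument show that this sphere is embedded and unstable when the centres are far apart. No approximate minimal surface is perturbed and no Jacobi operator is inverted.
\end{abstract}

\maketitle

\section{Introduction}

A hyperk\"ahler 4-manifold has a 2-sphere of compatible complex structures, and a curve that is holomorphic for any of them is a stable minimal surface. Micallef \cite{Mic} proved the converse for closed oriented surfaces in flat 4-tori, and Yau \cite[Question 64]{Yau} asked for a classification of stable minimal 2-spheres in simply connected Ricci-flat K\"ahler manifolds. On the K3 manifold the converse fails, by work of Micallef--Wolfson \cite{MW2}. The basic non-holomorphic example is the strictly stable sphere in the double cover of the Atiyah--Hitchin manifold \cite{AH,MW1}. It was transplanted to the K3 manifold by Foscolo \cite{Fos} and to dihedral ALF spaces by Zhu \cite{Zhu}.

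The failure of holomorphicity is measured by the \emph{positive Gauss lift} $a\colon\Sigma\to S^2$ of an oriented surface $\Sigma$. If $(\omega_1,\omega_2,\omega_3)$ is the hyperk\"ahler triple, $a$ is defined by requiring that $-\sum a_i\omega_i$ restrict to the area form. When $\Sigma$ is minimal the map $a$ is holomorphic \cite{ES}, and for an embedded minimal sphere Webster's formula \cite{Web} reads
\begin{equation}\label{eq:Webster}
2\deg a=-2-[\Sigma]\cdot[\Sigma].
\end{equation}
Holomorphic spheres have degree $0$ and the Atiyah--Hitchin sphere has degree $1$. Foscolo--Trinca \cite[Theorems 4.8 and 5.1]{FT} discovered that degree $1$ does not imply stability.

\begin{theorem*}[Foscolo--Trinca]
Let $X_d$ be the multi-Taub--NUT space whose centres are the vertices of a square with diagonal $2d$. For all large $d$, the space $X_d$ contains a circle of unstable embedded minimal $2$-spheres with positive Gauss lift of degree $1$. Unstable minimal spheres of degree $1$ also exist for certain hyperk\"ahler metrics on the K3 manifold.
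\end{theorem*}

The purpose of this paper is to give a simpler proof. The full statements are Theorems \ref{thm:main} and \ref{thm:K3}.

The argument of \cite{FT}, which is the only previous one we know, joins Scherk's singly periodic surface to four holomorphic discs and perturbs the result to a minimal surface. It requires an estimate of the mean curvature, the determination of the bounded Jacobi fields on three model surfaces, a uniform bound for the inverse of the Jacobi operator and uniform estimates for the non-linear terms. A finite group $\G$ of isometries serves to remove the kernel.

We keep the space and the group, and observe that $\G$ has \emph{no fixed point} in $X_d$. Hence no constant map $S^2\to X_d$ is equivariant, and one can minimise the energy among all equivariant maps. There is no homotopy class to preserve, so bubbling is irrelevant to existence. In Section \ref{sec:existence} this gives, for every $d>0$, a branched minimal sphere of area at most $8\pi d$. On the other hand, symmetry forces the sphere to have four arms of length about $d$, each of which must wind around the circle fibre or be longer than it in cross-section. The arms therefore use up all the available area except for a bounded amount. In Section \ref{sec:shape} we deduce that the spheres converge smoothly as $d\to\infty$, and we identify the limits by Liouville's theorem and the maximum principle. Scherk's surface appears as one of these limits, and it accounts for the instability. Section \ref{sec:K3} treats the K3 manifold.

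\begin{remark*}
The space $X_d$, the group $\G$, the picture of a Scherk surface with four caps, and the idea of running the construction of \cite{Fos} equivariantly are all due to \cite{FT}. Minimising energy among equivariant maps is a standard method; see \cite{Pal,SY} and, for a recent use, \cite{Song}. The analytic results we quote for $X_d$ are H\'elein's regularity theorem \cite{Hel}, the monotonicity formula and interior estimates for harmonic maps. For the K3 manifold we rely, as \cite{FT} does, on Foscolo's construction of the ambient metrics. We do not consider the generalisations to higher genus and to saddle towers given in \cite{FT}.
\end{remark*}

\section{The ambient space}\label{sec:ambient}

In this section we fix notation, define the symmetry group and describe the two limits of $X_d$ as $d\to\infty$.

\subsection{The ansatz}
Given finitely many distinct \emph{centres} $p_j\in\R^3$, put $\phi=1+\sum_j\frac1{2|x-p_j|}$. Over the complement of the centres there is a circle bundle, with fibre coordinate $t\in\R/2\pi\Z$, and a connection form $\theta$ such that $d\theta=*d\phi$. Adding one point over each centre gives a complete hyperk\"ahler manifold \cite{GH} with metric and triple
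\[
g=\phi\,|dx|^2+\phi^{-1}\theta^2,\qquad \omega_i=dx_i\wedge\theta+\phi\,dx_j\wedge dx_k\quad\text{($ijk$ cyclic)}.
\]
The circle action preserves each $\omega_i$. We write $x$ also for the projection to $\R^3$. It is smooth, and it is $1$-Lipschitz because $\phi\ge1$. With no centres we obtain flat $\R^3\times S^1$, and with one centre at the origin we obtain the Taub--NUT space.

The space $(X_d,g_d)$ has centres
\[
p_{\pm1}=(\pm d,0,0),\qquad p_{\pm2}=(0,\pm d,0).
\]
(Our coordinates differ from those of \cite{FT} by a rotation.) Each $D_j=x^{-1}([0,p_j])$ is a rotationally symmetric disc of area $2\pi d$. We orient it so that its boundary is the \emph{central fibre} $F=x^{-1}(0)$, oriented by $dt$. The preimage of $[p_i,p_j]$ is a holomorphic sphere of self-intersection $-2$, which we orient so that it is homologous to $D_j-D_i$. The standard basis of $H_2(X_d;\Z)$ is
\[
c_1=[D_{-2}-D_{-1}],\qquad c_2=[D_1-D_{-2}],\qquad c_3=[D_2-D_1].
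\]

\subsection{Symmetries}\label{sec:symmetries}
Suppose that $R\in O(3)$ permutes the centres, so that $R^*(*d\phi)=(\det R)*d\phi$. The complement of the centres is simply connected. A circle bundle with connection over it is therefore determined by its curvature, up to an isomorphism which is unique up to a constant rotation. Hence $R$ has a circle of lifts with $R^*\theta=(\det R)\theta$, exactly one for each isometry of $F$ with orientation sign $\det R$. These lifts are isometries, and so they extend over the centres. To lift a group action it is thus enough to prescribe it on $F$.

Choose $p\in F$ and normalise $t(p)=0$. Let $\G=\G_p\cong \mathrm{D}_4\times\Z_2$ be the group generated by involutions $\alpha,\beta,\gamma$, with $\beta$ central and $(\alpha\gamma)^4=1$. We let it act on $X_d$, and on the unit sphere $S^2=\{n\in\R^3:|n|=1\}$, by
\begin{equation}\label{eq:action}
\begin{array}{c|c|c|c}
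 &\text{on }\R^3&\text{on }F&\text{on }S^2\\ \hline
\alpha&(x_1,-x_2,x_3)&\pi-t&(n_1,-n_2,n_3)\\
\beta&(x_1,x_2,-x_3)&-t&(n_1,n_2,-n_3)\\
\gamma&(x_2,x_1,-x_3)&t&(n_2,n_1,n_3)
\end{array}
\end{equation}
The relations hold in each column. The action on $X_d$ is the one in \cite[\S2.3]{FT}. Note that $\gamma\alpha\gamma$ changes the sign of both $x_1$ and $n_1$.

The element $\sigma=\alpha\beta$ covers the half-turn about the $x_1$-axis, preserves $\theta$ and rotates $F$ by $\pi$. By parallel transport,
\begin{equation}\label{eq:sigma}
\sigma\text{ rotates by $\pi$ every fibre over the open segment }(p_{-1},p_1).
\end{equation}
So every fixed point of $\sigma$ has $|x_1|\ge d$. A common fixed point of $\alpha$ and $\gamma$ lies in $F$. In particular, $\G$ has no fixed point in $X_d$.

\subsection{The limit spaces}
On a ball $B\subset\R^3$ write $\phi=\phi_0+\psi$, where $\psi$ is the contribution of the centres outside $B$. Let $A$ be the primitive of $*d\psi$ obtained by radial integration from the midpoint of $B$. The connection $\theta-A$ identifies $x^{-1}(B)$ with the corresponding part of the space defined by $\phi_0$, and the two triples differ by the smooth forms
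\begin{equation}\label{eq:difference}
dx_i\wedge A+\psi\,dx_j\wedge dx_k.
\end{equation}
These tend to zero, with all derivatives, as the outside centres move to infinity. Since the triple determines the metric, we obtain the following.

\begin{lemma}\label{lem:limits}
Let $d\to\infty$ and $y_d\in X_d$. Along a subsequence, $(X_d,y_d)$ converges smoothly, together with a translate of the map $x$. The limit is $\R^3\times S^1$ if the distance from $x(y_d)$ to the centres diverges, and the Taub--NUT space if it stays bounded.
\end{lemma}

On $\R^3\times S^1$ the functions $\pm x_i$ are convex. The next lemma provides a substitute on the Taub--NUT space. It is a variant of the spherical and ellipsoidal barriers of \cite{LO,Tri}.

\begin{lemma}\label{lem:convex}
On the Taub--NUT space the smooth functions $|x|\pm x_i$ are convex.
\end{lemma}

\begin{proof}
Put $r=|x|$, $\hat x=x/r$ and $\lambda=(2r\phi)^{-2}$. Let $V$ have components $(\xi_0,\xi)\in\R\times\R^3$ in the orthonormal coframe $(\phi^{-1/2}\theta,\phi^{1/2}dx)$. For a function $f$ of $x$, the formulas for the Levi-Civita connection \cite[Lemma 2.1]{Tri} give
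\[
\Hess f(V,V)=\phi^{-1}D^2f(\xi,\xi)+\lambda\,Df(b),\qquad
b=(\xi_0^2-|\xi|^2)\hat x+2(\hat x\cdot\xi)\xi+2\xi_0\,\hat x\times\xi,
\]
where $D$ is the Euclidean derivative. As $|b|=|V|^2$, we have $|\Hess x_i(V,V)|\le\lambda|V|^2$. As $2r\phi\ge1$, we also have
\[
\Hess r(V,V)=\lambda|V|^2+\Big(\frac1{r\phi}-2\lambda\Big)|\hat x\times\xi|^2\ge\lambda|V|^2.\qedhere
\]
\end{proof}

\section{Equivariant harmonic spheres}\label{sec:existence}

In this section we produce the minimal spheres, for an arbitrary $d>0$. The energy of a map $u$ is $\frac12\int|du|^2$. Recall that a non-constant harmonic map from $S^2$ is a conformal branched minimal immersion, whose area equals its energy \cite{SU}. We denote the standard basis of $\R^3$ by $e_1,e_2,e_3$.

\subsection{A competitor}

\begin{lemma}\label{lem:competitor}
There is a $\G$-equivariant $W^{1,2}$ map $S^2\to\bigcup_jD_j\subset X_d$ of energy $8\pi d$.
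\end{lemma}

\begin{proof}
Let $v$ be the Riemann map from the lune $\Lambda=\{n_1\ge|n_2|\}$ onto $D_1$ that sends $e_1$ to the centre of the disc and $e_3$ to the point $t=\pi/2$ of $F$. It is continuous up to the boundary, and its energy is the area $2\pi d$ of $D_1$. By uniqueness it commutes with $\alpha$. It also commutes with $\sigma$, because a disc has only one non-trivial holomorphic involution fixing a given interior point.

The lune is a fundamental domain for the group generated by the reflections $\gamma$ and $\alpha\gamma\alpha$ in its sides, and both of these act trivially on $F=v(\partial\Lambda)$. Hence $v$ extends to a continuous equivariant map on the union $S^2$ of the four lunes.
\end{proof}

\subsection{Minimisation}
Call a map $u\colon S^2\to X_d$ \emph{admissible} if it is smooth, harmonic and $\G$-equivariant, with energy at most $8\pi d$. Such a map is not constant, since $\G$ has no fixed point.

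\begin{proposition}\label{prop:existence}
For every $d>0$ there is an admissible map.
\end{proposition}

\begin{proof}
We first make the target compact. Let $\Omega=\{|x|<\rho\}\subset X_d$, with $\rho>d$ large. Let $N$ be the double of $\{|x|\le\rho+1\}$, with a $\G$-invariant metric equal to $g_d$ on both copies of $\Omega$.

Equivariance is preserved by convergence almost everywhere. So the direct method gives a map $u$ of least energy among all equivariant maps in $W^{1,2}(S^2,N)$. By Lemma \ref{lem:competitor} its energy is at most $8\pi d$. Let $V$ be a bounded $W^{1,2}$ vector field along $u$. The first variation $\int\langle du,\nabla V\rangle$ is unchanged if $V$ is replaced by its $\G$-average $\bar V$. It therefore vanishes, because the maps $\exp_u(s\bar V)$ are equivariant. Thus $u$ is weakly harmonic. A weakly harmonic map from a surface to a closed manifold is smooth \cite{Hel}.

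The point $u(e_3)$ is fixed by $\alpha$ and $\gamma$, so it lies in a copy of $F$. If $u$ left the corresponding copy of $\Omega$, its image would pass through the midpoints of $\lfloor\rho/2\rfloor$ disjoint unit balls in $\Omega$. Since $X_d$ has bounded geometry, the monotonicity formula gives area at least $c(d)>0$ in each ball. This is impossible for $\rho$ large, so $u$ maps into $\Omega\subset X_d$.
\end{proof}

\begin{remark*}
The elements $\gamma\alpha\gamma$, $\alpha$, $\beta$ reverse the orientation of $S^2$ and preserve $\omega_1$, $\omega_2$, $\omega_3$ respectively. Hence $\int u^*\omega_i=0$ for all $i$. So for \emph{every} $d>0$ the space $X_d$ contains a branched minimal sphere that is not holomorphic for any compatible complex structure.
\end{remark*}

\section{Embeddedness and instability}\label{sec:shape}

In this section $u$ is any admissible map and $d$ is large. The letter $C$ and the $O$-notation refer to constants independent of $d$ and $u$.

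\subsection{The length--area inequality}
We use the conformal coordinates $(\tau,\vartheta)$ on $S^2\setminus\{\pm e_1\}$ given by
\[
\tau=\artanh n_1,\qquad \vartheta=\arg(n_2+in_3).
\]
In these coordinates $\sigma$ is the rotation $\vartheta\mapsto\vartheta+\pi$. The mean of $x\circ u$ over a circle $\{\tau=\text{const}\}$ is therefore of the form $(m(\tau),0,0)$. The function $m$ is odd, and
\begin{equation}\label{eq:reach}
\lim_{\tau\to\infty}|m(\tau)|=|x_1(u(e_1))|\ge d,
\end{equation}
because $u(e_1)$ is fixed by $\sigma$. Using conformality, define
\[
w(\tau)=\frac1{2\pi}\int_0^{2\pi}|u_\vartheta|^2\,d\vartheta=\frac1{2\pi}\int_0^{2\pi}|u_\tau|^2\,d\vartheta.
\]
The area of $u$ on $\{a\le\tau\le b\}$ is $2\pi\int_a^bw$. Since $x$ is $1$-Lipschitz, $w\ge(m')^2$.

\begin{lemma}\label{lem:length-area}
There is an absolute constant $K$ such that, if $|m|\le d-K$ on $[a,b]$, then
\[
w\ge\tfrac12\ \text{ on }[a,b]\qquad\text{and}\qquad\int_a^bw\ge m(b)-m(a)-2.
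\]
\end{lemma}

\begin{proof}
Fix $\tau\in[a,b]$ and put $\ell=d-|m(\tau)|\ge K$. We claim that, for $K$ large,
\begin{equation}\label{eq:pointwise}
w\ge\tfrac12,\qquad w\ge(1-K\ell^{-2})\,|m'|.
\end{equation}
The lemma follows by integration, since the integral of $K(d-|s|)^{-2}$ over $|s|\le d-K$ is at most $2$.

If $w\ge1$, then $|m'|\le\sqrt w\le w$ and the claim holds. If $w<1$, the loop $u(\tau,\cdot)$ has length less than $2\pi$. Its projection then lies in the ball $B$ of radius $\pi$ about its mean $(m,0,0)$. On $B$ we have $\phi=1+O(\ell^{-1})$ and $d\phi=O(\ell^{-2})$. In the trivialisation over $B$ by radial parallel transport, $\theta=dt+O(\ell^{-2})$, and $\sigma$ acts by $t\mapsto t+\pi$ by \eqref{eq:sigma}. Hence $t$ changes by an odd multiple of $2\pi$ along the loop, so that $|\int\theta(u_\vartheta)\,d\vartheta|\ge2\pi-O(\ell^{-2})$. Applying the Cauchy--Schwarz inequality to the two expressions for $w$ gives
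\[
w\ge\frac{1-O(\ell^{-2})}{\max_B\phi},\qquad w\ge(m')^2\min_B\phi.
\]
The first inequality gives $w\ge\frac12$, and the product of the two gives the rest of \eqref{eq:pointwise}.
\end{proof}

Since $\tanh1>1/\sqrt2$, the disc $\{\tau\ge1\}$ about $e_1$ has four disjoint $\G$-translates $\Delta_{\pm1},\Delta_{\pm2}$, centred at $\pm e_1,\pm e_2$. Let $P$ be the closure of their complement.

\begin{proposition}\label{prop:area}
After composing $u$ with the antipodal map if necessary, there is $T>1$ with $m(T)=d-K$ such that the following hold. The areas of $u$ on $P$ and on $\{\tau\ge T\}$, and the number $|m(1)|$, are at most $C$. Moreover, for $1\le a\le b\le T$,
\begin{equation}\label{eq:neck}
\int_a^bw\le b-a+C,\qquad \tfrac12(b-a)-C\le m(b)-m(a)\le b-a+C.
\end{equation}
\end{proposition}

\begin{proof}
Let $8\pi A_P$ be the area of $u$ on $P$. The bound on the total area says that
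\begin{equation}\label{eq:total}
A_P+\int_1^\infty w\le d.
\end{equation}
The function $x_1\circ u$ is odd in $n_1$, so it has mean zero on $P$. The Poincar\'e and trace inequalities give $|m(1)|\le C\sqrt{A_P}\le C\sqrt d<d-K$. By \eqref{eq:reach} there is a first time $T>1$ at which $|m|=d-K$. The antipodal map commutes with $\G$ and changes the sign of $m$, so we may assume that $m(T)=d-K$.

Apply Lemma \ref{lem:length-area} to $[1,a]$ and $[b,T]$, and subtract from \eqref{eq:total}. The term $d$ cancels, leaving
\[
A_P+\int_a^bw+\int_T^\infty w\le m(b)-m(a)+C\sqrt{A_P}+K+4.
\]
Taking $a=b$ bounds $A_P$, and hence also $|m(1)|$ and $\int_T^\infty w$. For general $a,b$ we now have
\[
m(b)-m(a)-2\le\int_a^bw\le m(b)-m(a)+C.
\]
Combining this with $m'\le\frac12(1+w)$ and $w\ge\frac12$ gives \eqref{eq:neck}.
\end{proof}

\subsection{Passing to the limit}
By \eqref{eq:neck}, $T\to\infty$ as $d\to\infty$. Give $S^2$ a $\G$-invariant conformal metric $h$ as follows. On $P$ it is independent of $T$. On $\Delta_1$ it is $\kappa(\tau-T)(d\tau^2+d\vartheta^2)$, where $\kappa$ is a fixed smooth positive function with $\kappa(s)=1$ for $s\le0$ and $\kappa(s)=e^{-2s}$ for large $s$. So $(S^2,h)$ consists of $P$, four cylindrical necks and four caps of fixed size. By Proposition \ref{prop:area}, the energy of $u$ on any unit ball is at most $C$.

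\begin{lemma}\label{lem:gradient}
For $d$ large, $|du|_h\le C$.
\end{lemma}

\begin{proof}
Otherwise take a sequence with $d\to\infty$ and $\max|du|_h\to\infty$, and rescale the domain at the maximum point as in \cite{SU}. By Lemma \ref{lem:limits} we obtain a non-constant conformal harmonic map $v$ of finite energy from $\C$ to $\R^3\times S^1$ or to the Taub--NUT space. If $f$ is a smooth convex Lipschitz function on the target, then $f\circ v$ is subharmonic on $\C$ with finite Dirichlet integral, and so it is constant. Taking $f=\pm x_i$ or $f=|x|\pm x_i$ shows that $v$ maps into a single fibre. This is impossible for a non-constant conformal map.
\end{proof}

It follows that $x\circ u$ lies within distance $C$ of $0$ on $P$, of $(m(\tau),0,0)$ on the neck $\{1\le\tau\le T\}$, and of $p_1$ on the cap $\{\tau\ge T\}$. By \eqref{eq:neck} and symmetry,
\begin{equation}\label{eq:separation}
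u(n)=u(n')\quad\Longrightarrow\quad\dist_h(n,n')\le C.
\end{equation}

Two conformal harmonic embeddings into $\R^3\times S^1$ will occur as limits. The first is the cylinder $(x,t)=(\tau,0,0,\vartheta)$, defined on $S^2\setminus\{\pm e_1\}$. The second is Scherk's surface, defined on $S^2\setminus\{\pm e_1,\pm e_2\}$ by
\begin{equation}\label{eq:Scherk}
(x,t)=\big(\artanh n_1,\ \artanh n_2,\ 0,\ \arg(n_3+in_1n_2)\big).
\end{equation}
This map is visibly injective. In the coordinate $z=(n_1+in_2)/(1+n_3)$ we have
\[
t=\arg\frac{1+z^2}{1-z^2},\qquad \partial(x,t)=\big(1+z^2,\ -i(1-z^2),\ 0,\ -2iz\big)\frac{dz}{1-z^4}.
\]
So it is a conformal harmonic immersion, and $t$ has winding number $-1$ about $\pm e_1$ and $+1$ about $\pm e_2$.

\begin{proposition}\label{prop:limits}
Take a sequence of admissible maps with $d\to\infty$, and any base points in $(S^2,h)$. A subsequence converges smoothly on compact sets to an injective immersion $v$. If the base points stay at bounded distance from $P$, then $v$ is \eqref{eq:Scherk}, up to a translation and the sign of $t$.
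\end{proposition}

\begin{proof}
By Lemmas \ref{lem:limits} and \ref{lem:gradient} and interior estimates, a subsequence converges smoothly to a conformal harmonic map $v$ with bounded gradient. By symmetry we may assume that the base points lie in $P\cup\Delta_1$. After passing to a further subsequence there are two cases.

\emph{The distance from the base points to the cap diverges.} By \eqref{eq:neck} the target of $v$ is $\R^3\times S^1$. Its domain is the four-punctured sphere if the distance to $P$ stays bounded, and the cylinder otherwise. Let $v_0$ be the corresponding embedding above. The circle means of a harmonic function on a cylinder are affine in $\tau$. So $x\circ v=(c\tau,0,0)+O(1)$ along the limit of the neck in $\Delta_1$, and $\frac12\le c\le1$ by \eqref{eq:neck}. By symmetry, $x\circ v-c\,x\circ v_0$ is bounded at all the punctures. Being harmonic, it is constant. Conformality now gives $(\partial(t\circ v))^2=c^2(\partial(t\circ v_0))^2$, and hence $d(t\circ v)=\pm c\,d(t\circ v_0)$. Integrating around a puncture shows that $c$ is an integer. So $c=1$, and $v=v_0$ up to a translation and the sign of $t$.

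\emph{The distance to the cap stays bounded.} Then $v$ maps a plane with one cylindrical end to the Taub--NUT space. Along the end, $x_1\circ v\to-\infty$ while $x_2\circ v$ and $x_3\circ v$ stay bounded. So $(|x|+x_1)\circ v$ tends to zero at infinity. It is non-negative, and subharmonic by Lemma \ref{lem:convex}, so it vanishes. Thus $v$ is a proper conformal map into the \emph{cigar} $\{|x|+x_1=0\}$, the smooth plane lying over the negative $x_1$-axis. It is therefore a branched covering, of some degree $k\ge1$. Far along the end each circle $\{\tau=\text{const}\}$ winds $k$ times around the cigar, so $w\ge k^2-o(1)$ there. The first inequality in \eqref{eq:neck} forces $k=1$, and $v$ is a diffeomorphism onto the cigar.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
There is $d_0>0$ such that, for $d>d_0$, every admissible map is an embedding. Its image is a minimal surface $\Sigma\subset X_d$ with the following properties:
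\begin{enumerate}
\item $\Sigma$ is diffeomorphic to $S^2$;
\item $\Sigma$ is invariant under $\G_p$;
\item the positive Gauss lift of $\Sigma$ has degree $1$;
\item $\Null(\Sigma)\ge1$;
\item $\Ind(\Sigma)\ge1$;
\item with a suitable orientation, $[\Sigma]=c_1+c_3$.
\end{enumerate}
Such a surface exists for every $d>d_0$ and $p\in F$, and distinct surfaces can be chosen for distinct $p$.
\end{theorem}

\begin{proof}
Suppose that there are admissible maps with $d\to\infty$ which are not embeddings. Take as base point a branch point, or one of two points with the same image. In the second case the two points stay at bounded distance, by \eqref{eq:separation}. Either case contradicts smooth convergence to an injective immersion. So for large $d$ every admissible map $u$ is an embedding, and (1) and (2) hold. By Proposition \ref{prop:limits}, we may also assume that $u$ is as close as we wish to Scherk's surface on any fixed compact part of the four-punctured sphere.

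For (5), let $\nu$ be the unit normal of Scherk's surface inside $\{x_3=0\}$. Its second fundamental form $\mathrm{II}$ is not identically zero. Let $\chi$ equal $1$ on $P$ and decrease linearly to $0$ over an $h$-length $L$ of each end. The second variation of area in the direction $\chi\nu$ is
\[
\int|\nabla\chi|^2-|\mathrm{II}|^2\chi^2=\frac{8\pi}{L}-\int|\mathrm{II}|^2\chi^2,
\]
which is negative for large $L$. Fix such an $L$. Since $\chi$ has compact support, $\Sigma$ has a negative direction too once $d$ is large.

For (6), note that $u(P)$ lies in the preimage $U$ of a ball of radius $C$ about $0$, and $U$ retracts onto $F$. Both $u(\Delta_j)$ and $U$ lie in the preimage of the $C$-neighbourhood of $[0,p_j]$. This preimage is contractible, because the neighbourhood is convex and contains exactly one centre. Hence $[\Sigma]=[\sum_jk_jD_j]$, where $k_j$ is the winding number of $t\circ u$ on $\partial\Delta_j$. Up to an overall sign these are the winding numbers of \eqref{eq:Scherk}, so
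\[
\pm[\Sigma]=[D_2+D_{-2}-D_1-D_{-1}]=c_1+c_3.
\]
The classes $c_1$ and $c_3$ are represented by disjoint $(-2)$-spheres. Thus $[\Sigma]\cdot[\Sigma]=-4$, and (3) follows from \eqref{eq:Webster}.

The Gauss lift $a$ is holomorphic of degree $1$, so it is injective. An element of $S^1$ that preserves $\Sigma$ preserves its orientation, as $[\Sigma]\ne0$, and it preserves each $\omega_i$. It therefore preserves $a$, fixes $\Sigma$ pointwise, and is the identity. So the translates $e^{is}\Sigma$ are pairwise distinct, and the normal part of the Killing field $\partial_t$ is a non-zero Jacobi field. This proves (4). Finally, $\Sigma$ exists by Proposition \ref{prop:existence}, and $e^{is}\Sigma$ has properties (1)--(6) for the base point $e^{is}p$.
\end{proof}

\section{Minimal spheres in K3 surfaces}\label{sec:K3}

In this section we transfer the spheres to the K3 manifold. Because they are minimisers, no non-degeneracy is needed. Fix $d>d_0$.

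\subsection{Perturbing the metric}

\begin{proposition}\label{prop:persistence}
Let $g^k$ be $\G$-invariant metrics, defined on an exhaustion of $X_d$, that converge smoothly to $g_d$ on compact sets. For large $k$, the metric $g^k$ admits an unstable embedded minimal sphere of self-intersection $-4$.
\end{proposition}

\begin{proof}
Let $\Omega$ and $N$ be as in the proof of Proposition \ref{prop:existence}. Choose invariant metrics on $N$ that equal $g^k$ on both copies of $\Omega$ and converge to the metric used there. Let $u_k$ be equivariant energy minimisers for these metrics; as before, they are smooth and harmonic. They form a minimising sequence for the limit metric, so a subsequence converges weakly to a minimiser $u$. The energies converge, so the convergence is strong in $W^{1,2}$. Energy therefore does not concentrate, and the small-energy estimate of \cite{SU} shows that the convergence is smooth. By Theorem \ref{thm:main}, $u$ is an unstable embedding into $\Omega$ with self-intersection $-4$. These are open conditions.
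\end{proof}

\subsection{Invariant hyperk\"ahler metrics}
Proposition \ref{prop:persistence} applies directly to the symmetric family of K3 metrics in \cite[Theorem 5.1]{FT}. To keep our proof independent of that paper, we construct a symmetric family here.

We use the following case of Foscolo's construction \cite[\S\S4--6, Theorem 6.15]{Fos}; see also the account in \cite[\S4]{PT}. Let $\T$ be a flat 3-torus, $\iota$ a point reflection of $\T$, and $o$ a point not fixed by $\iota$. Let $\T^*$ be the complement of $o$, $\iota(o)$ and the eight fixed points. The data are:
\begin{itemize}
\item a circle bundle $Q\to\T^*$ with a solution of $d\theta=*d\varphi$ of charge $16$ at $o$ and $\iota(o)$ and charge $-4$ at the fixed points, where charge $k$ means $\varphi\sim k/2r$;
\item a lift of $\iota$ to an involution of $Q$ that reverses $\theta$;
\item a multi-Taub--NUT space $Z$ with $16$ centres.
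\end{itemize}
Let $H^k$ be the rotationally symmetric bundle with connection of charge $k$ over $\R^3\setminus\{0\}$. Radial gauges identify $Q$ near each puncture with the appropriate $H^k$, and the end of $Z$ with that of $H^{16}$. The end of the Atiyah--Hitchin manifold is $SO(3)$-equivariantly identified with that of $H^{-4}/\Z_2$. Foscolo attaches $Z$ and eight Atiyah--Hitchin manifolds, scaled by $\epsilon$, to $Q/\iota$. He joins their triples by applying radial cut-offs to primitives of the differences, and corrects the result by a contraction argument. For small $\epsilon$ this gives hyperk\"ahler metrics $g_\epsilon$ on the K3 manifold such that $\epsilon^{-2}g_\epsilon$ converges smoothly to the metric of $Z$ on compact subsets of $Z$.

The equation solved by the contraction is natural under diffeomorphisms and constant rotations of the triple \cite[\S2.1]{Fos}. Suppose that a finite group acts on the pieces, respects the identifications and rotates the triples. After averaging the primitives, every step of the iteration is equivariant, and so $g_\epsilon$ is invariant. The next lemma supplies such an action.

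\begin{lemma}\label{lem:K3}
Suppose that the centres of $Z$ form a $\G$-invariant subset of $\R^3\setminus\{0\}$, and let $\G$ act on $Z$ by \eqref{eq:action}. Then the remaining data can be chosen so that the action extends to all the pieces.
\end{lemma}

\begin{proof}
Take $\T=\R^3/4\Z^3$, $o=0$ and $\iota(x)=(2,2,2)-x$. Then $\Gamma=\G\times\langle\iota\rangle$ acts on $\T$. The fixed points $(\pm1,\pm1,\pm1)$ of $\iota$ form one $\G$-orbit, and the stabiliser of $q=(1,1,1)$ in $\G$ is generated by $\beta\gamma$.

Choose a Hermitian line bundle $L$ on $\T\setminus\{o,q\}$ that is topologically $H^1$ near $o$ and $H^{-1}$ near $q$. Let $Q$ be the unit circle bundle of $\bigotimes_{R\in\Gamma}R^*L^{\det R}$, where $L^{-1}=\bar L$. The group $\Gamma$ acts on $Q$ by permuting the factors. The stabilisers of $o$ and $q$ in $\Gamma$ have orders $16$ and $4$, so $Q$ has the required charges. These sum to zero, so there is an invariant harmonic function $\varphi$ with the same charges. The difference between $[*d\varphi]$ and the curvature class of $Q$ comes from $H^2(\T;\R)$, on which $\iota$ acts trivially. As $\iota$ reverses both classes, the difference vanishes. Hence there is a connection with $d\theta=*d\varphi$, and by averaging we arrange that $R^*\theta=(\det R)\theta$. We are still free to multiply the action by any character $\Gamma\to\{\pm1\}\subset S^1$.

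At $o$, the action of $\G$ on $H^{16}$ extends to $Z$, since each element has exactly a circle of lifts to either space. On the central fibre of $Z$, the element $\beta$ is a reflection, which we may write as $t\mapsto-t$. The elements $\alpha$ and $\beta\gamma$ are reflections commuting with it, so each is $t\mapsto-t$ or $t\mapsto\pi-t$. Multiplying by a character of $\G$, we obtain \eqref{eq:action}.

At $q$, the element $\beta\gamma\iota$ is a connection-preserving involution of $H^{-4}$ that covers a half-turn. It differs from the lift of this half-turn given by the $SO(3)$-action by a sign. We remove the sign by multiplying the lift of $\iota$ by $-1$ if necessary. Then $\beta\gamma$ acts on $H^{-4}/\iota$ as an element of $SO(3)$, and so it extends over the Atiyah--Hitchin manifold attached at $q$. We attach the other seven copies by translating this one by $\G$.
\end{proof}

\subsection{The unstable spheres}

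\begin{theorem}\label{thm:K3}
The K3 manifold carries hyperk\"ahler metrics admitting an unstable embedded minimal sphere with positive Gauss lift of degree $1$. It also carries hyperk\"ahler metrics admitting a stable minimal sphere with positive Gauss lift of degree $1$.
\end{theorem}

\begin{proof}
Let $Z_s$ have the sixteen centres $p_j$, $sp_j$, $2sp_j$, $3sp_j$, where $j=\pm1,\pm2$. By \eqref{eq:difference}, $Z_s$ converges smoothly and $\G$-equivariantly to $X_d$ on compact sets as $s\to\infty$. Apply Lemma \ref{lem:K3} to each $Z_s$, and choose $\epsilon=\epsilon(s)$ sufficiently small. The rescaled K3 metrics then restrict to metrics that satisfy the hypothesis of Proposition \ref{prop:persistence}. The resulting unstable spheres have degree $1$ by \eqref{eq:Webster}.

The second statement is due to Foscolo \cite[Theorem 7.1]{Fos}. His strictly stable sphere is a perturbation of the Atiyah--Hitchin sphere, so it too has self-intersection $-4$.
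\end{proof}

\end{document}
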